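\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\spn}{span}
\newcommand{\id}{\mathrm{id}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\lip}[3]{{}_{#1}\langle #2,#3\rangle}
\newcommand{\rip}[3]{\langle #2,#3\rangle_{#1}}

\begin{document}

\title[Integral Operators and Symmetric Imprimitivity]
{Integral Operators and Symmetric Imprimitivity for Commuting Proper Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the symmetric imprimitivity theorem of an Huef,
Raeburn and Williams, under fewer hypotheses, by realizing its two bimodules
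as the same space of operators.
\end{abstract}

\maketitle

\section{Introduction}

When two locally compact groups $K$ and $H$ have commuting free and proper
actions on a space $P$, a theorem of Green and Rieffel \cite{rie82} provides a
Morita equivalence between $C_0(P/H)\rtimes K$ and
$C_0(K\backslash P)\rtimes H$. In \cite{hrw}, an Huef, Raeburn and Williams
found a version in which there is no space at all. They take commuting actions
$\tau:H\to\Aut C$ and $\sigma:K\to\Aut C$ on a $C^*$-algebra, both proper and
saturated in the sense of Rieffel \cite{rie90} with respect to a dense
subalgebra $C_0$, and compare the reduced crossed products
$C^\tau\rtimes_rK$ and $C^\sigma\rtimes_rH$ of the generalized fixed-point
algebras.

Their theorem has three parts. Under a continuity hypothesis, Rieffel's
bimodules $X$ and $Y$ for the two actions combine, as in \cite{cmw}, to give
an equivalence $(X\rtimes_rK)\otimes(Y\rtimes_rH)$. Under four more
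hypotheses, the action of $K$ on $X$ is proper. Under yet two more, $C_0$
itself completes to an equivalence, and this is isomorphic to the tensor
product. Most of the work lies in the last two parts. It uses the two main
theorems of \cite{hrw-bim}, an identification of the generalized fixed-point
algebra of $C\rtimes_rH$, and two appendices on vector-valued integration. We
know of no other proof in this generality. Buss and Echterhoff \cite{be-imp}
have a more direct treatment, which also covers full and exotic crossed
products, but it requires an equivariant map of some $C_0(P)$ into $M(C)$,
and not every proper action admits one \cite{be-rie}. Their proof too passes
through a theorem interchanging fixed-point algebras and crossed products.

Here we prove the whole theorem by looking at one family of operators.
Represent $C$ on a Hilbert space $\HH$, and associate to $x\in C_0$ the
operator $T_x:L^2(H,\HH)\to L^2(K,\HH)$ given by
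\[
(T_x\xi)(t)=\int_H\sigma_t\tau_s(x)\xi(s)\,ds.
\]
The two inner products wanted on $C_0$ are $T_xT_y^*$ and $T_x^*T_y$, so their
positivity and compatibility need no proof. The tensor product becomes a space
of compositions of operators passing through $L^2(H\times K,\HH)$, and the
isomorphism comes from factoring $T_{xy}$ through that space. Properness is
witnessed by the operators $T_x^*T_y$. We use no results from \cite{hrw} or
\cite{hrw-bim} in the proof, and we use the constructions of Rieffel and
Combes only to define the objects in the statement. Several of the original
hypotheses turn out to be unnecessary (Remark~\ref{rem-compare}).

The underlying technique for a single group is not new. Realizing Rieffel's
bimodule by operators into $L^2(G,\HH)$ is due to Exel \cite{exel} and Meyer
\cite{meyer}, and Lemma~\ref{lem-column} is a Hilbert-space form of their
construction; see \cite[\S\S4--6]{meyer}. A related isometry appears in
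\cite[\S3]{hrw-bim}. What we add is the observation that this construction,
applied to $K$ acting on $X$ and to $H$ acting on $Y$, yields mutually adjoint
operators, together with the factorization of those operators.

In \S\ref{sec-tensor} we put the tensor product on Hilbert space, and in
\S\ref{sec-concrete} we study the $T_x$ and prove the theorem
(Theorem~\ref{thm-main}). We look briefly at examples in \S\ref{sec-ex}. The
appendix, which a reader willing to assume continuity can skip, shows that
continuity follows from integrability.

\section{The Tensor-Product Bimodule on Hilbert Space}\label{sec-tensor}

We write $[\,\cdot\,]$ for norm-closed linear span. Let $\alpha$ be an action
of a locally compact group $G$ on $C$, and let $C_0$ be a dense invariant
$*$-subalgebra. Following \cite{rie90}, $\alpha$ is \emph{proper} with respect
to $C_0$ if for all $x,y\in C_0$ the functions $g\mapsto x\alpha_g(y)$ and
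$g\mapsto\Delta(g)^{-1/2}x\alpha_g(y)$ are integrable, and there is an
$\bar\alpha$-invariant element $I_\alpha(xy)$ of $M(C)$ which multiplies $C_0$
into itself on both sides and satisfies
\begin{equation}\label{eq-average}
I_\alpha(xy)z=\int_G\alpha_g(xy)z\,dg\quad\text{for $z\in C_0$.}
\end{equation}
The generalized fixed-point algebra is
$C^\alpha:=[I_\alpha(xy):x,y\in C_0]$. The action is \emph{saturated} if the
functions $g\mapsto\Delta(g)^{-1/2}x\alpha_g(y)$ span a dense subspace of
$C\rtimes_{\alpha,r}G$.

From now on $\tau:H\to\Aut C$ and $\sigma:K\to\Aut C$ commute, and are proper
and saturated with respect to the same $C_0$. Put $E:=C\rtimes_{\tau,r}H$ and
$F:=C\rtimes_{\sigma,r}K$. Rieffel's imprimitivity bimodules
${}_{C^\tau}X_E$ and ${}_FY_{C^\sigma}$ \cite[Corollary~1.7]{rie90} are the
completions of $C_0$ for the inner products
\begin{align*}
\lip{C^\tau}{x}{y}&=I_\tau(xy^*),&
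\rip{E}{x}{y}(s)&=\Delta_H(s)^{-1/2}x^*\tau_s(y),\\
\rip{C^\sigma}{x}{y}&=I_\sigma(x^*y),&
\lip{F}{x}{y}(t)&=\Delta_K(t)^{-1/2}x\sigma_t(y^*).
\end{align*}
We set $D_0:=\spn\lip{C^\tau}{C_0}{C_0}$ and $E_0:=\spn\rip{E}{C_0}{C_0}$.

We always realize reduced crossed products in the right-regular
representation. Thus if $(A,G,\alpha)$ is a dynamical system with
$A\subset B(\HH)$, we define operators on $\HH_G:=L^2(G,\HH)$ by
\[
(\tilde a\xi)(g)=\alpha_g(a)\xi(g),\qquad
(\rho_r\xi)(g)=\Delta(r)^{1/2}\xi(gr),
\]
and identify $\phi\in L^1(G,A)$ with $\int_G\widetilde{\phi(r)}\rho_r\,dr$.
With $a$ ranging over $A$ and $f$ over $C_c(G)$, we have
\begin{equation}\label{eq-cp}
A\rtimes_{\alpha,r}G=[\tilde a\rho(f)]=[\rho(f)\tilde a].
\end{equation}

\begin{lemma}\label{lem-column}
Let $(A,G,\alpha)$ be a dynamical system with $A\subset B(\HH)$. Let $\HH'$ be
a Hilbert space, and let $\gamma$ be a linear action of $G$, with
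norm-continuous orbits, on a subspace $V$ of $B(\HH',\HH)$. Suppose that for
all $u,v\in V$ we have $uv^*\in A$ and
$\gamma_g(u)\gamma_g(v)^*=\alpha_g(uv^*)$, and that
$\phi_{u,v}(g):=\Delta(g)^{-1/2}u\gamma_g(v)^*$ is integrable. Then
$(\Gamma_uh)(g):=\gamma_g(u)h$ defines a bounded operator
$\Gamma_u:\HH'\to\HH_G$, and
\begin{enumerate}
\item $\Gamma_u\Gamma_v^*=\phi_{u,v}\in A\rtimes_{\alpha,r}G$;
\item $\Gamma_u^*\Gamma_v=\int_G\gamma_g(u)^*\gamma_g(v)\,dg$, as a
weak-operator integral;
\item $\rho(f)\Gamma_u\in[\Gamma_v:v\in V]$ for every $f\in C_c(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\xi\in C_c(G,\HH)$ put $J_u\xi:=\int_G\gamma_g(u)^*\xi(g)\,dg$. If also
$\eta\in C_c(G,\HH)$, then
\[
(\phi_{u,v}\xi\mid\eta)
=\int_G\int_G\bigl(\gamma_g(u)\gamma_{gr}(v)^*\xi(gr)\mid\eta(g)\bigr)\,dr\,dg
=(J_v\xi\mid J_u\eta);
\]
the integrand is continuous with compact support, so the order of integration
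is immaterial. Taking $u=v$ and $\xi=\eta$ shows that $J_u$ extends to a
bounded operator on $\HH_G$, and then $J_u^*J_v=\phi_{u,v}$. Since
$(J_u^*h\mid\xi)=\int_G(\gamma_g(u)h\mid\xi(g))\,dg$ for all
$\xi\in C_c(G,\HH)$, the continuous function $g\mapsto\gamma_g(u)h$ is
square-integrable and represents $J_u^*h$. So $\Gamma_u=J_u^*$, and we
have~(1). Item~(2) is the definition of the inner product in $\HH_G$.

For (3), note that $\rho_r\Gamma_u=\Delta(r)^{1/2}\Gamma_{\gamma_r(u)}$. This
is norm-continuous in $r$, because
$\|(\rho_r-1)\Gamma_u\|^2\le2\|(\rho_r-1)\Gamma_u\Gamma_u^*\|$, which tends to
$0$ as $r\to1$ by (1) and \eqref{eq-cp}. Thus
$\rho(f)\Gamma_u=\int_Gf(r)\rho_r\Gamma_u\,dr$ converges in norm in
$[\Gamma_v:v\in V]$.
\end{proof}

Fix a faithful nondegenerate representation of $C$ on $\HH$, so that $M(C)$,
$C^\tau$ and $C^\sigma$ lie in $B(\HH)$. Lemma~\ref{lem-column} applies to
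$\tau$ and to $\sigma$ with $V=C_0$ and $A=C$. For $x\in C_0$ it gives bounded
operators $R_x:\HH_H\to\HH$ and $S_x:\HH\to\HH_K$ with
\[
(R_x^*h)(s)=\tau_s(x^*)h,\qquad(S_xh)(t)=\sigma_t(x)h.
\]
On continuous functions of compact support,
\begin{equation}\label{eq-RS}
R_x\xi=\int_H\tau_s(x)\xi(s)\,ds,\qquad
S_x^*\eta=\int_K\sigma_t(x^*)\eta(t)\,dt.
\end{equation}
Parts (1) and (2) of the lemma and \eqref{eq-average} show that
\begin{align*}
R_xR_y^*&=\lip{C^\tau}{x}{y},& R_x^*R_y&=\rip{E}{x}{y},\\
S_x^*S_y&=\rip{C^\sigma}{x}{y},& S_xS_y^*&=\lip{F}{x}{y}.
\end{align*}
For $d\in D_0$ we have $dR_x=R_{dx}$, because $d$ is invariant, and similarly
for $S$. We may therefore identify $X$ with $[R_x:x\in C_0]$ and $Y$ with
$[S_x:x\in C_0]$, and all the bimodule operations become products of
operators.

Let $\beta:=\sigma\rtimes\id$ be the continuous action of $K$ on $E$ given by
$\beta_t(\phi)=\sigma_t\circ\phi$. Since $\sigma$ and $\tau$ commute, the
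formulas for the inner products give
\begin{equation}\label{eq-equiv}
\begin{split}
\lip{C^\tau}{\sigma_t(x)}{\sigma_t(y)}&=\bar\sigma_t(\lip{C^\tau}{x}{y}),\\
\rip{E}{\sigma_t(x)}{\sigma_t(y)}&=\beta_t(\rip{E}{x}{y}).
\end{split}
\end{equation}
So each $\sigma_t$ extends to an isometry of $X$, and
$(\bar\sigma,\sigma,\beta)$ is an action of $K$ on ${}_{C^\tau}X_E$, not yet
known to be continuous. Likewise $(\tau\rtimes\id,\tau,\bar\tau)$ is an action
of $H$ on ${}_FY_{C^\sigma}$. The next observation and its proof are from
\cite[\S2]{hrw}.

\begin{lemma}\label{lem-cts}
If $t\mapsto\rip{E}{\sigma_t(x)}{x}$ is continuous for every $x\in C_0$, then
$K$ acts continuously on ${}_{C^\tau}X_E$. If
$s\mapsto\lip{F}{\tau_s(x)}{x}$ is continuous for every $x\in C_0$, then $H$
acts continuously on ${}_FY_{C^\sigma}$.
\end{lemma}

\begin{proof}
With $c(t):=\rip{E}{\sigma_t(x)}{x}$, we have
\[
\|\sigma_t(x)-x\|_X^2=\|\beta_t(c(1))-c(t)-c(t)^*+c(1)\|\to0
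\quad\text{as $t\to1$.}
\]
So $\sigma$ is continuous on $X$, and by \eqref{eq-equiv} $\bar\sigma$ is
continuous on $C^\tau$. The argument for $Y$ is the same.
\end{proof}

Suppose that both actions are continuous, and put
\[
A_K:=C^\tau\rtimes_{\bar\sigma,r}K\subset B(\HH_K),\qquad
A_H:=C^\sigma\rtimes_{\bar\tau,r}H\subset B(\HH_H).
\]
Identify $L^2(K,\HH_H)$ and $L^2(H,\HH_K)$ with $\HH_{H\times K}$. Then
$E\rtimes_rK$ and $F\rtimes_rH$ both become
$B:=C\rtimes_{\tau\times\sigma,r}(H\times K)$, and this is the usual
identification of the three algebras: a function in $C_c(H\times K,C)$ gives
the same operator in each.

Recall that the Combes bimodule $X\rtimes_{\sigma,r}K$ is the upper right
corner in the reduced crossed product of the linking algebra
$\left(\begin{smallmatrix}C^\tau&X\\X^*&E\end{smallmatrix}\right)$ by the
entrywise action of $K$, the diagonal corners being $A_K$ and $B$
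(\cite{com}; see also \cite[\S2.2]{be-imp}). Our linking algebra is a
$C^*$-algebra of operators on $\HH\oplus\HH_H$, and that of $Y$ acts on
$\HH_K\oplus\HH$. Taking corners in \eqref{eq-cp} therefore gives
\begin{align*}
X\rtimes_{\sigma,r}K&=[\rho(f)\tilde R_x:f\in C_c(K),\ x\in C_0]
\subset B(\HH_{H\times K},\HH_K),\\
Y\rtimes_{\tau,r}H&=[\tilde S_y\rho(f'):f'\in C_c(H),\ y\in C_0]
\subset B(\HH_H,\HH_{H\times K}),
\end{align*}
where
\begin{equation}\label{eq-tilde}
(\tilde R_x^*\eta)(s,t)=\sigma_t\tau_s(x^*)\eta(t),\qquad
(\tilde S_y\xi)(s,t)=\sigma_t\tau_s(y)\xi(s).
\end{equation}

\begin{prop}\label{prop-tensor}
Suppose that the actions on $X$ and $Y$ are continuous. Then composition of
operators is an isomorphism of the $A_K$--$A_H$ imprimitivity bimodule
$(X\rtimes_{\sigma,r}K)\otimes_B(Y\rtimes_{\tau,r}H)$ onto
\[
Z:=[\rho(f)\tilde R_x\tilde S_y\rho(f'):
f\in C_c(K),\ f'\in C_c(H),\ x,y\in C_0].
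\]
In particular, $[A_KZ]=Z$ and $[Z^*Z]=A_H$.
\end{prop}

\begin{proof}
The map $p\otimes q\mapsto pq$ respects both actions and has dense range. It
preserves the right inner product because
$q_1^*(p_1^*p_2)q_2=(p_1q_1)^*(p_2q_2)$, and similarly the left one.
\end{proof}

\section{The Bimodule of Integral Operators}\label{sec-concrete}

We consider three of the hypotheses of \cite{hrw}, keeping their labels. Each
is to hold for all $v,w,x\in C_0$.
\begin{enumerate}
\item[(a)] Both $t\mapsto\lip{C^\tau}{x}{\sigma_t(v)}$ and
$t\mapsto\Delta_K(t)^{-1/2}\lip{C^\tau}{x}{\sigma_t(v)}$ belong to
$L^1(K,C^\tau)$.
\item[(b)] $s\mapsto\Delta_H(s)^{-1/2}\rip{C^\sigma}{x}{\tau_s(v)}$ belongs to
$L^1(H,C^\sigma)$.
\item[(c)] The iterated integral
$\{w,x,v\}:=\int_H\int_K\tau_r(w)\sigma_t(\tau_r(x^*)v)\,dt\,dr$ defines an
element of $C_0$.
\end{enumerate}
The following lemma serves only to remove continuity from our list of
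assumptions, and we prove it in Appendix~\ref{app}.

\begin{lemma}\label{lem-auto}
If \textup{(a)} holds, the action of $K$ on $X$ is continuous. If
\textup{(b)} holds, the action of $H$ on $Y$ is continuous.
\end{lemma}

We can now construct the concrete bimodule and its tensor decomposition at the
same time.

\begin{prop}\label{prop-concrete}
Suppose that \textup{(a)} and \textup{(b)} hold. Then
$(T_x\xi)(t):=R_{\sigma_t(x)}\xi$ defines an injective linear map
$x\mapsto T_x$ of $C_0$ onto a dense subspace of $Z$. The elements
$T_xT_y^*\in A_K$ and $T_x^*T_y\in A_H$ are the integrable functions
\begin{align}
\lip{A_K}{x}{y}(t)&:=\Delta_K(t)^{-1/2}\lip{C^\tau}{x}{\sigma_t(y)},
\label{eq-left}\\
\rip{A_H}{x}{y}(s)&:=\Delta_H(s)^{-1/2}\rip{C^\sigma}{x}{\tau_s(y)}.
\label{eq-right}
\end{align}
\end{prop}

\begin{proof}
By (a) and \eqref{eq-equiv}, Lemma~\ref{lem-column} applies to the action
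$R_x\mapsto R_{\sigma_t(x)}$ of $K$, with $A=C^\tau$. It shows that
$T_x:\HH_H\to\HH_K$ is bounded and that $T_xT_y^*$ is \eqref{eq-left}. If
$T_x=0$, then evaluating continuous functions at the identity gives first
$R_x=0$ and then $x=0$.

By (b), the lemma also applies to the action
$S_x^*\mapsto S_{\tau_s(x)}^*$ of $H$, with $A=C^\sigma$. It gives bounded
operators $T'_x:\HH_K\to\HH_H$ with $(T'_x\eta)(s)=S_{\tau_s(x)}^*\eta$, and
$T'_x(T'_y)^*$ is \eqref{eq-right}. For $\xi\in C_c(H,\HH)$ and
$\eta\in C_c(K,\HH)$, the formulas \eqref{eq-RS} give
\begin{equation}\label{eq-kernel}
(T_x\xi\mid\eta)
=\int_{H\times K}\bigl(\sigma_t\tau_s(x)\xi(s)\mid\eta(t)\bigr)\,d(s,t)
=(\xi\mid T'_x\eta).
\end{equation}
Thus $T'_x=T_x^*$, and $T_x^*T_y$ is \eqref{eq-right}.

Let $W:=[T_x:x\in C_0]$; we must show that $W=Z$. We have seen that
$WW^*\subset A_K$ and $W^*W\subset A_H$. Part~(3) of Lemma~\ref{lem-column},
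for $T$ and for $T'$, gives $\rho(f)W\rho(f')\subset W$ for $f\in C_c(K)$ and
$f'\in C_c(H)$. Comparing \eqref{eq-tilde} with \eqref{eq-kernel}, we find
$(\tilde S_y\xi\mid\tilde R_x^*\eta)=(T_{xy}\xi\mid\eta)$, that is,
\[
\tilde R_x\tilde S_y=T_{xy}.
\]
Since $C_0$ is an algebra, it follows that $Z\subset W$. Conversely, let
$(u_i)$ be an approximate identity for $A_H$. For $T\in W$ we have
$T^*T\in A_H$, and hence $Tu_i\to T$. Therefore
\[
W\subset[WA_H]=[WZ^*Z]\subset[WW^*Z]\subset[A_KZ]=Z.\qedhere
\]
\end{proof}

It remains to deal with properness. We state the definition for the
pre-imprimitivity bimodule ${}_{D_0}(C_0)_{E_0}$, which is dense in
${}_{C^\tau}X_E$ and is invariant by \eqref{eq-equiv}.

\begin{definition}[{\cite[Definition~3.1]{hrw-bim}}]\label{def-proper}
The continuous action of $K$ on $X$ is \emph{proper} with respect to
${}_{D_0}(C_0)_{E_0}$ if
\begin{enumerate}
\item condition (a) holds;
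\item for $x\in C_0$ and $e\in E_0$, the function
$t\mapsto\sigma_t(x)\cdot e$ lies in $L^1(K,X)$, as does its product with
$\Delta_K^{-1/2}$;
\item for $x,v\in C_0$ there is a $\bar\beta$-invariant $m\in M(E)$ such that
$mE_0\cup E_0m\subset E_0$, $C_0\cdot m\subset C_0$, and
\begin{equation}\label{eq-proper}
\int_Ke\beta_t(\rip{E}{x}{v})\,dt=em\quad\text{for $e\in E_0$.}
\end{equation}
\end{enumerate}
The closed span of the multipliers $m$ is the generalized fixed-point algebra
$E^\beta$.
\end{definition}

\begin{prop}\label{prop-proper}
Suppose that \textup{(a)} and \textup{(c)} hold. Then the action of $K$ on $X$
is proper with respect to ${}_{D_0}(C_0)_{E_0}$. The multiplier associated to
$x,v\in C_0$ is $m=T_x^*T_v$, and $w\cdot m=\{w,x,v\}$ for $w\in C_0$.
\end{prop}

\begin{proof}
Item (1) of the definition is assumed, and item (2) follows from it because
\begin{equation}\label{eq-item2}
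\sigma_t(x)\cdot\rip{E}{v}{w}=\lip{C^\tau}{v}{\sigma_t(x)}^*\cdot w.
\end{equation}
For (3), recall that only (a) was needed to construct the operators $T_x$. By
Lemma~\ref{lem-column}(2),
\begin{equation}\label{eq-m}
m:=T_x^*T_v=\int_KR_{\sigma_t(x)}^*R_{\sigma_t(v)}\,dt
=\int_K\beta_t(\rip{E}{x}{v})\,dt\quad\text{weakly.}
\end{equation}

Fix $w\in C_0$, and put
$z_t:=\lip{C^\tau}{w}{\sigma_t(x)}\sigma_t(v)\in C_0$. By (a), $t\mapsto z_t$
is integrable both in $C$ and in $X$. We claim that its integral in $C$ is
$z:=\{w,x,v\}$. Indeed, if $\Phi(r,t)$ is the integrand in (c), then
$z_t=\int_H\Phi(r,t)\,dr$ by \eqref{eq-average}. For $p,q\in C_0$ we have
\[
\|p\,\Phi(r,t)\,q\|\le\|p\tau_r(w)\|\,\|x\|\,\|\sigma_t(v)q\|,
\]
which is integrable on $H\times K$ because $\tau$ and $\sigma$ are proper. So
Fubini's theorem gives $p\bigl(\int_Kz_t\,dt\bigr)q=pzq$, and the claim
follows since $C_0$ is dense.

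For $\xi\in C_c(H,\HH)$, the map $c\mapsto\int_H\tau_s(c)\xi(s)\,ds$ is bounded
from $C$ to $\HH$. Since $R_wR_{\sigma_t(x)}^*R_{\sigma_t(v)}=R_{z_t}$, we
deduce from \eqref{eq-m} that $R_wm\xi=\int_KR_{z_t}\xi\,dt=R_z\xi$. Thus
\begin{equation}\label{eq-Rm}
R_wm=R_{\{w,x,v\}}.
\end{equation}
Now $E_0$ is spanned by the operators $R_u^*R_w$, so (c) and \eqref{eq-Rm}
give $E_0m\subset E_0$. The same holds for $m^*=T_v^*T_x$, so
$mE_0\subset E_0$. As $E$ acts nondegenerately on $\HH_H$, it follows that
$m\in M(E)$, and \eqref{eq-Rm} says that $w\cdot m=\{w,x,v\}\in C_0$.

For $e=R_u^*R_w$, the integrand in \eqref{eq-proper} is $R_u^*R_{z_t}$. So the
integral converges in norm, and by \eqref{eq-m} its value is $em$. Finally,
for $k\in K$ and $e\in E_0$,
\[
e\bar\beta_k(m)=\beta_k\bigl(\beta_k^{-1}(e)m\bigr)
=\int_Ke\beta_{kt}(\rip{E}{x}{v})\,dt=em,
\]
and hence $m$ is invariant.
\end{proof}

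Collecting our results, we obtain the theorem.

\begin{thm}\label{thm-main}
Let $\tau:H\to\Aut C$ and $\sigma:K\to\Aut C$ be commuting actions of locally
compact groups, both proper and saturated with respect to a dense invariant
$*$-subalgebra $C_0$.
\begin{enumerate}
\item \textup{(Continuity)} Suppose that $t\mapsto\rip{E}{\sigma_t(x)}{x}$ and
$s\mapsto\lip{F}{\tau_s(x)}{x}$ are continuous for every $x\in C_0$. Then $K$
acts continuously on ${}_{C^\tau}X_E$, $H$ acts continuously on
${}_FY_{C^\sigma}$, and $C^\tau\rtimes_{\bar\sigma,r}K$ is Morita equivalent
to $C^\sigma\rtimes_{\bar\tau,r}H$.
\item \textup{(Properness)} Suppose that \textup{(a)} and \textup{(c)} hold.
Then the action of $K$ on $X$ is continuous, and is proper with respect to
${}_{D_0}(C_0)_{E_0}$.
\item \textup{(Tensor decomposition)} Suppose that \textup{(a)} and
\textup{(b)} hold. Then both actions are continuous, the completion
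$\overline{C_0}$ of $C_0$ for the inner products \eqref{eq-left} and
\eqref{eq-right} is a
$C^\tau\rtimes_{\bar\sigma,r}K$--$C^\sigma\rtimes_{\bar\tau,r}H$ imprimitivity
bimodule, and there is an isomorphism of imprimitivity bimodules
\[
(X\rtimes_{\sigma,r}K)\otimes_B(Y\rtimes_{\tau,r}H)\cong\overline{C_0}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Lemma~\ref{lem-cts} and Proposition~\ref{prop-tensor} give (1). The continuity
in (2) and (3) is Lemma~\ref{lem-auto}, and the rest of (2) is
Proposition~\ref{prop-proper}. For (3), Propositions~\ref{prop-tensor}
and~\ref{prop-concrete} identify both sides with $Z$.
\end{proof}

The inner products \eqref{eq-left} and \eqref{eq-right} are those of
\cite{hrw}, so $\overline{C_0}$ is the bimodule constructed there. We also
recover the formula for the module actions and the description of the
fixed-point algebra.

\begin{cor}\label{cor-actions}
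Suppose that \textup{(a)}, \textup{(b)} and \textup{(c)} hold. Then
$(C\rtimes_{\tau,r}H)^{\sigma\rtimes\id}$ and $C^\sigma\rtimes_{\bar\tau,r}H$
are the same algebra of operators on $\HH_H$, and for $v,w,x\in C_0$ we have
\[
\lip{A_K}{w}{x}\cdot v=w\cdot\rip{A_H}{x}{v}
=\int_K\int_H\tau_s\bigl(w\sigma_t(x^*)\bigr)\sigma_t(v)\,ds\,dt\in C_0.
\]
\end{cor}

\begin{proof}
By Propositions~\ref{prop-proper} and~\ref{prop-concrete},
$E^\beta=[Z^*Z]=A_H$. We saw in the proof of Proposition~\ref{prop-proper}
that the double integral is $z:=\{w,x,v\}=w\cdot m$, where $m=T_x^*T_v$. Since
$m$ is invariant, $R_{\sigma_t(w)}m=R_{\sigma_t(z)}$ for all $t\in K$, and
this says that $T_wT_x^*T_v=T_z$.
\end{proof}

\begin{remark}\label{rem-compare}
Theorem~\ref{thm-main} contains the main theorem of \cite[\S3]{hrw}. Part~(1)
is unchanged. For part~(2), that theorem also assumes (b), and a condition (d)
asking that certain functions on $H\times H\times K$ be integrable. For
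part~(3), it also assumes the hypothesis of (1), conditions (c) and (d), that
$\sigma\rtimes\id$ is saturated with respect to $E_0$, and that
$E_0\subset L^1(H,Y)$.
\end{remark}

\section{Examples}\label{sec-ex}

The examples in \cite[\S4]{hrw} come from commuting free and proper actions of
$K$ and $H$ on a locally compact space $P$, together with a nondegenerate
homomorphism of $C_0(P)$ into $M(C)$ which is equivariant for both groups.
Then $\sigma$ and $\tau$ are proper and saturated with respect to
$C_0:=\spn C_c(P)\,C\,C_c(P)$; see \cite[Theorem~5.7]{rie04} and
\cite[\S4]{hrw}.

For the tensor decomposition we now need only the first of the verifications
made there. Let $x,v\in C_0$. As $t$ runs through a compact subset of $K$, the
functions $s\mapsto\sigma_t(x)^*\tau_s(x)$ vanish off a fixed compact subset
of $H$, so $K$ acts continuously on $X$ by Lemma~\ref{lem-cts}. The function
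$t\mapsto x\sigma_t(v^*)$ has compact support, and hence so does the
continuous function $t\mapsto\lip{C^\tau}{x}{\sigma_t(v)}$. This gives (a),
and (b) follows by symmetry. Thus Theorem~\ref{thm-main}(3) applies.

When $C=C_0(P)$ acts on $\HH=\ell^2(P)$, the operator $T_x$ is the direct sum
over $p\in P$ of the integral operators from $L^2(H)$ to $L^2(K)$ with kernels
$(t,s)\mapsto x(t^{-1}\cdot p\cdot s)$, and we obtain the reduced form of the
Green--Rieffel theorem.

\appendix

\section{Proof of Lemma~\ref{lem-auto}}\label{app}

We adapt the classical argument that strongly measurable isometric
representations are continuous. Assume (a), and fix $x\in C_0$, $e\in E_0$ and
$\epsilon>0$. Norms of module elements are taken in $X$. Choose a relatively
compact open neighborhood $U$ of $1$ in $K$ on which
$\|\beta_t(e)-e\|<\epsilon$. By \eqref{eq-item2}, the function
$t\mapsto\sigma_t(x)\cdot e$ is Bochner integrable, and so has separable range
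off a null set. Hence there is a measurable set $L\subset U$ of positive
measure on which it varies by at most $\epsilon$. Then
$\sigma_t(x\cdot e)=\sigma_t(x)\cdot\beta_t(e)$ varies by at most
$(1+2\|x\|)\epsilon$ on $L$. Because each $\sigma_t$ is isometric,
\[
\|\sigma_t(x\cdot e)-x\cdot e\|\le(1+2\|x\|)\epsilon
\quad\text{for $t\in L^{-1}L$.}
\]
By the Steinhaus--Weil theorem, $L^{-1}L$ is a neighborhood of $1$. The
elements $x\cdot e$ span a dense subspace of $X$, so $\sigma$ is continuous on
$X$, and by \eqref{eq-equiv} $\bar\sigma$ is continuous on $C^\tau$.

We have used only the strong measurability of the functions in (a), and this
is unaffected by a modular factor. So the same argument, applied to the dual
of $Y$, shows that (b) implies continuity of the action of $H$.\qed

\end{document}
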